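\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}

\title[A finite form of the Kerov conjecture]{Macdonald-positive specializations in finite degree: a quantitative form of the Kerov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-1<q,t<1$. We prove that a normalized homomorphism from the algebra of symmetric functions to $\mathbb{R}$, which is non-negative on the Macdonald functions of a single degree $n$, lies within $O(1/n)$ of one that is non-negative on all Macdonald functions. The limit $n\to\infty$ is the Kerov conjecture, proved by Matveev. The order $1/n$ cannot be improved in general: it is attained for $q=t$.
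\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Kerov conjecture and its finite form}
In this section we recall the classification of Macdonald-positive specializations and state our results. Let $\Lambda=\mathbb{R}[p_1,p_2,\ldots]$ be the algebra of symmetric functions. Fix $q,t\in(-1,1)$ and let $P_\lambda=P_\lambda(q,t)$ be the Macdonald functions. A {\it specialization} is a homomorphism $\theta:\Lambda\to\mathbb{R}$. It is {\it normalized} if $\theta(p_1)=1$. Put
\[
\varpi_k:=(-1)^{k-1}\frac{1-q^k}{1-t^k}.
\]
Call $\eta$ a {\it Kerov specialization} if, for some summable $\alpha_i,\beta_j\ge0$ and some $\gamma\ge0$,
\begin{equation}\label{kerov}
\eta(p_1)=\sum_i\alpha_i+\varpi_1\Big(\sum_j\beta_j+\gamma\Big),\qquad
\eta(p_k)=\sum_i\alpha_i^k+\varpi_k\sum_j\beta_j^k\quad(k\ge2).
\end{equation}
The following was conjectured by S.V.~Kerov \cite{Ker} and proved by K.~Matveev.

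\begin{theorem}[{\cite[Theorem 1.4]{Mat}}]\label{thm:matveev}
A specialization is non-negative on all $P_\lambda$ if and only if it is a Kerov specialization.
\end{theorem}

For $q=t$ the $P_\lambda$ are the Schur functions $s_\lambda$, and this is the Edrei--Thoma theorem \cite{ASW,Edr,Th}. The hard direction of Theorem \ref{thm:matveev} starts from infinitely many inequalities. Our main result describes what follows from finitely many of them. Call a specialization $\theta$ {\it $n$-positive} if $\theta(P_\lambda)\ge0$ for all $\lambda$ with $|\lambda|=n$.

\begin{theorem}\label{thm:main}
For any $q,t\in(-1,1)$ there are constants $C_k=C_k(q,t)$ with the following property. For every $n\ge1$ and every normalized $n$-positive specialization $\theta$ there is a normalized Kerov specialization $\eta$ such that
\[
|\theta(p_k)-\eta(p_k)|\le \frac{C_k}{n}\qquad\text{for all }2\le k\le n.
\]
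\end{theorem}

The proof does not use Theorem \ref{thm:matveev}, whose hard direction follows by letting $n\to\infty$, see section \ref{sec:spec}. The next theorem shows that Theorem \ref{thm:main} fails if $1/n$ is replaced by any $o(1/n)$.

\begin{theorem}\label{thm:sharp}
There is $c>0$ such that for every large $n$ some normalized $n$-positive $\theta$ satisfies, for all normalized Kerov specializations $\eta$,
\[
\max_{k=2,3}|\theta(p_k)-\eta(p_k)|\ge
\begin{cases}c/n&\text{if }q=t,\\ c/n^2&\text{for arbitrary }q,t\in(-1,1).\end{cases}
\]
\end{theorem}

We expect $1/n$ to be the exact order for each fixed pair $q\ne t$ as well, but we do not prove this.

\subsection{Finite pieces of the branching graph}
In this section we restate Theorem \ref{thm:main} for the Young graph with Macdonald multiplicities. Write $p_1^k=\sum_{|\lambda|=k}\dim_{q,t}(\lambda)P_\lambda$. A normalized $n$-positive $\theta$ defines coherent probability measures $\dim_{q,t}(\lambda)\theta(P_\lambda)$ on the levels $k\le n$ of this graph. They need not extend to higher levels. The normalized Kerov specializations give exactly the extreme coherent systems on the infinite graph \cite[Sec.~1.2]{Mat}. So on level $k$ the measure defined by $\theta$ is within total variation distance $O_k(1/n)$ of a single extreme system. Another consequence is that any inequality $\eta(f)\ge0$, $f\in\Lambda$, which holds for all normalized Kerov specializations, implies $\theta(f)\ge-C_f/n$ for $n\ge\deg f$.

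\subsection{Known results and approaches}
In this section we review the closest earlier work. The proof in \cite{Mat} removes poles of a generating function by sending a row length to infinity, and then treats the remaining entire function by contradiction. Both steps use partitions of unbounded size. V.~Gorin \cite{Gor} recently identified the parameters in \eqref{kerov} with row and column frequencies for $0\le q,t<1$. His result concerns specializations that are positive in all degrees.

For Schur and Jack functions, the approach of \cite{VK,KOO} approximates coherent measures on a finite piece of the graph by mixtures of extreme systems; the error in \cite{KOO} is $O(n^{-1/2})$. It rests on formulas for relative dimensions through shifted symmetric functions, which have not been adapted to general $q,t$, see \cite[Sec.~1.3]{Mat} and \cite[Sec.~1.3]{Gor}. In the Schur case, finite totally positive Toeplitz matrices and their relation to the Edrei--Thoma theorem were studied by K.~Rietsch \cite{R01,R25}. We know of no earlier finite form of Theorem \ref{thm:matveev} for $q\ne t$. The model for such statements is the finite de Finetti theorem of Diaconis and Freedman \cite{DF}.

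Several ideas below are borrowed. That Pieri coefficients are bounded and almost factorize over distant boxes was exploited in \cite{Mat}, and related estimates appear in \cite{Gor}. Conditioning on partial information in order to reduce variances is familiar from proofs of de Finetti theorems and from correlation rounding \cite{BRS}. Our lower bound uses evaluations at consecutive roots of unity, as in \cite{R01}, and an inequality from \cite{LPP}.

\subsection{Synopsis of the proof}
We use multiplicativity only in the form $\theta(p_k)\theta(F)=\theta(p_kF)$. We construct non-negative combinations $F$ of Macdonald functions which are approximate eigenvectors of multiplication by all $p_k$, with eigenvalues of the form \eqref{kerov}.

If the rows of a partition are far apart, then $p_k$ essentially adds $k$ boxes to a single row, and such eigenvectors are easy to write down. The difficulty is that rows can cluster. In the first part (section \ref{sec:one}) we treat a block of rows of comparable lengths. We multiply a simple series by many copies of $\sum_r 2^rg_r$. This commutes with $p_k$ and, as we show, makes clusters rare in the initial series.

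In the second part (section \ref{sec:two}) we cut every partition of size at most $n$ into blocks of rows, blocks of columns, and a bulk of width $O(\sqrt n)$, and we glue the series of the blocks together. An averaging argument produces the required $\eta$, up to an error in $p_2$, which is corrected by Lemma \ref{lem:adjust}. Theorem \ref{thm:sharp} is proved in section \ref{sec:sharp}.

\section{Macdonald functions}\label{sec:mac}
This section collects facts from \cite[Ch.~VI]{Mac} and proves a locality estimate. The letters $C,c$ denote positive constants that depend only on $q,t$ and may change from line to line. A subscript indicates additional dependence. Put $\rho:=\max\{|q|,|t|,1/2\}$. The distance between boxes $(i,j)$ and $(i',j')$ is $|i-i'|+|j-j'|$. A {\it corner} is a removable box. We write $[P_\kappa]F$ for the coefficient of $P_\kappa$ in $F$, and $\mathcal{ST}(\lambda/\mu)$ for the set of standard tableaux of shape $\lambda/\mu$.

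For a box $s\in\lambda$ with arm $a$ and leg $l$ let
\begin{equation}\label{b}
b_\lambda(s):=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}>0,\qquad\text{so that}\quad |\log b_\lambda(s)|\le C\rho^{a+l}.
\end{equation}
Put $b_\lambda(s):=1$ for $s\notin\lambda$, $b_\lambda:=\prod_sb_\lambda(s)$ and $g_r:=b_{(r)}P_{(r)}$. In particular $g_1=p_1/\varpi_1$. The Pieri formulas are
\[
g_rP_\mu=\sum_\lambda\phi_{\lambda/\mu}P_\lambda,\qquad e_rP_\mu=\sum_\lambda\psi'_{\lambda/\mu}P_\lambda,
\]
where $\lambda/\mu$ runs over horizontal, respectively vertical, strips of size $r$, and
\begin{equation}\label{pieri}
\phi_{\lambda/\mu}=\prod_{s\in C_{\lambda/\mu}}\frac{b_\lambda(s)}{b_\mu(s)},\qquad
\psi'_{\lambda/\mu}=\prod_{s\in C_{\lambda/\mu}-R_{\lambda/\mu}}\frac{b_\lambda(s)}{b_\mu(s)}.
\end{equation}
Here $C_{\lambda/\mu}$ and $R_{\lambda/\mu}$ are the unions of the columns and of the rows that meet $\lambda/\mu$. Summing \eqref{b} along columns gives
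\begin{equation}\label{bounded}
|\log\phi_{\lambda/\mu}|,\ |\log\psi'_{\lambda/\mu}|\le C|\lambda/\mu|,\qquad |\log b_\lambda|\le C\lambda_1 .
\end{equation}
Also, $b_\lambda$ changes by a bounded factor when one box is added.

With $G(z):=(tz;q)_\infty/(qz;q)_\infty$, the formula of \cite[VI.6, Ex.~2]{Mac} reads
\[
\phi_{\lambda/\mu}=\prod_{i\le j}\frac{G(q^{\lambda_i-\lambda_j}t^{j-i})}{G(q^{\lambda_i-\mu_j}t^{j-i})}
\prod_{i<j}\frac{G(q^{\mu_i-\mu_j}t^{j-i-1})}{G(q^{\mu_i-\lambda_j}t^{j-i-1})}.
\]
Since $|\log G(z)|\le C|z|$ on $[-1,1]$, we get
\begin{equation}\label{rows}
\log\phi_{\lambda/\mu}=\sum_{i\le j}\Phi_{j-i}(\lambda_i,\mu_i,\lambda_j,\mu_j),\qquad|\Phi_m|\le C\rho^m,
\end{equation}
where $\Phi_m$ depends only on the differences of its arguments and vanishes if $\lambda_j=\mu_j$. Finally, the automorphism $\omega_{t,q}$ of $\Lambda$ satisfies
\begin{equation}\label{dual}
\omega_{t,q}P_{\lambda'}(t,q)=b_\lambda P_\lambda(q,t),\qquad \omega_{t,q}p_k=\varpi_k^{-1}p_k .
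\end{equation}

Define $c_{\lambda/\mu}$ by $p_kP_\mu=\sum_\lambda c_{\lambda/\mu}P_\lambda$. Since $p_k$ is a polynomial in the $e_r$, the sum is over $\lambda\supset\mu$ with $|\lambda/\mu|=k$, and $|c_{\lambda/\mu}|\le C_k$.

\begin{lemma}\label{lem:local}
Let $|\lambda/\mu|=k$.
\begin{enumerate}
\item $|c_{\lambda/\mu}|\le C_k\rho^{\diam(\lambda/\mu)/k}$.
\item If $\lambda/\mu$ lies in row $i$, and $i=1$ or $\lambda_{i-1}-\lambda_i\ge D$, then $c_{\lambda/\mu}=1+O_k(\rho^D)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The Pieri matrices of the $e_r$, restricted to the interval $[\mu,\lambda]$ of the Young lattice, define a $\Lambda$-module $V[\mu,\lambda]$, a subquotient of $\Lambda$. The number $c_{\lambda/\mu}$ is the matrix entry of $p_k$ from $\mu$ to $\lambda$.

(1) Let $D=\diam(\lambda/\mu)$. We may assume $D\ge2k$. The boxes split into non-empty sets $A,B$ at distance at least $D/k\ge2$. These sets share no row or column, so $[\mu,\lambda]=[\mu,\mu\cup A]\times[\mu,\mu\cup B]$. Compare a coefficient $\psi'$ on $[\mu,\lambda]$ with the product of the corresponding coefficients on the two factors. In \eqref{pieri} they differ only at boxes lying in a row of one of $A,B$ and in a column of the other. There are at most $k^2$ such boxes, and each has $a+l\ge D/k-k$. So, up to $O_k(\rho^{D/k})$, the element $e_r$ acts on $V[\mu,\mu\cup A]\otimes V[\mu,\mu\cup B]$ as its coproduct $\sum_me_m\otimes e_{r-m}$. Hence $p_k$ acts as $p_k\otimes1+1\otimes p_k$ up to the same error. The entry of this operator from $\mu$ to $\lambda$ is zero.

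(2) Here $e_r$ acts by zero for $r\ge2$, so $p_k$ acts as $e_1^k$. All boxes that occur in the relevant $\psi'$ have arm at least $D$.
\end{proof}

\section{Positive specializations}\label{sec:spec}
If $\theta$ is normalized and $n$-positive, then $\theta(P_\mu)=\theta(p_1^{n-|\mu|}P_\mu)\ge0$ for all $|\mu|\le n$. Expanding $1=\theta(p_1^k)$ then shows that $|\theta(p_k)|\le C_k$ for $k\le n$. So in Theorem \ref{thm:main} we may assume that $n$ is large, and only $k\le n/4$ has to be considered.

To deduce the hard direction of Theorem \ref{thm:matveev}, let $\theta$ be non-negative on all $P_\lambda$. If $\theta(p_1)=0$, then $\theta(P_\lambda)=0$ for all $\lambda\neq\emptyset$. Otherwise normalize $\theta$ and take $\eta_n$ from Theorem \ref{thm:main}. Its ordered parameters satisfy $\alpha_i,\beta_i\le C/i$, and all of them converge along a subsequence. Dominated convergence gives \eqref{kerov} for $\theta$ and $k\ge2$, and Fatou's lemma provides $\gamma\ge0$.

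We will need to change $p_2$ while changing the other power sums only slightly.

\begin{lemma}\label{lem:adjust}
Let $\eta$ be a Kerov specialization with finitely many $\alpha_i,\beta_j$, all at most $Y$. Let $b$ be $\sum\alpha_i+\sum\beta_j+\gamma$ minus the largest of the $\alpha_i,\beta_j$ (if any). If $|E|\le c\min\{b^2,Yb\}$, then there is a Kerov specialization $\eta'$ with
\[
\eta'(p_1)=\eta(p_1),\qquad\eta'(p_2)=\eta(p_2)+E,\qquad|\eta'(p_k)-\eta(p_k)|\le C_kY^{k-2}|E|\quad(k\ge3).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:adjust}]
Let $E>0$. We deform $\eta$ continuously, keeping $m:=\eta(p_1)$ fixed. First transfer each $\beta_j$ to $\gamma$. Then transfer mass from $\gamma$ and from the other $\alpha_i$ to the largest $\alpha_i$ (possibly zero) until it reaches $4Y$. Set it aside and repeat for as long as possible. Along this path $p_2$ increases and $|dp_k|\le C_kY^{k-2}dp_2$.

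Initially $\sum\alpha_i^2\le m\max\alpha_i$. If $m\le4Y$, then $p_2$ gains at least $m(m-\max\alpha_i)\ge cb^2$. If $m>4Y$, it gains at least $2Ym-Ym\ge cYb$. We stop when the gain equals $E$. For $E<0$ exchange the roles of $\alpha$ and $\beta$, using $\varpi_2<0$.
\end{proof}

\section{Proof. Part I: A single block}\label{sec:one}
In this section $d=4h$ with $h\in\mathbb{Z}_{>0}$, and $L\ge d$, $R\ge0$ are integers with $dR\le L$. No constant depends on $d,L,R$. Let $\Delta:=(dR,\ldots,2d,d)$ be the {\it staircase}. Call $\kappa$ {\it admissible} if $\kappa\supset\Delta$, $\kappa$ has $R$ rows and $\kappa_1\le2L$. Put $N:=|\kappa/\Delta|$.

Let $w(a):=\min\{a/h,1\}$. For a partition $\lambda\supset\Delta$ with $R$ rows and for $\sigma\in\mathbb{Z}_{\ge0}^R$ put
\[
a_i:=\lambda_i-\Delta_i,\qquad\chi(\lambda):=\prod_{i=1}^R\prod_{a=1}^{a_i}\frac1{w(a)},\qquad
\chi_\sigma(\lambda):=\chi(\lambda)\prod_{i=1}^R\binom{a_i}{\sigma_i}2^{-a_i}.
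\]
For all other $\lambda$ these weights are zero. Let $T:=C_0L$, where the constant $C_0\ge1$ is chosen in the proof of Lemma \ref{lem:block}(3). Define formal series
\[
X_\sigma:=\sum_\lambda\chi_\sigma(\lambda)P_\lambda,\qquad H:=\sum_{r\ge0}2^rg_r,\qquad
F_{\sigma,u}:=X_\sigma H^L\,\frac{(Tg_1)^u}{u!}\,e^{Tg_1}\quad(u\ge0).
\]
Their sum over $\sigma,u$ is $F:=XH^Le^{2Tg_1}$, where $X:=\sum\chi(\lambda)P_\lambda$. Put $K_R(\kappa):=[P_\kappa]F>0$.

A {\it history} of $\kappa$ starts from a partition $\lambda=\lambda^0$, adds $L$ horizontal strips $\lambda^1/\lambda^0,\ldots,\lambda^L/\lambda^{L-1}$, and then adds the remaining boxes of $\kappa$ one by one at distinct times in $[0,2T]$. Its weight, with respect to Lebesgue measure on the times, is $\chi(\lambda)2^{|\lambda^L/\lambda|}$ times the product of the coefficients $\phi$ over all steps. The total weight is $K_R(\kappa)$.

Fix an admissible $\kappa$ and choose a history at random according to its weight. Given the history, let $\sigma_i$ be independent $\mathrm{Bin}(a_i,1/2)$ variables. Let $u$ and $u'$ be the numbers of times in $[0,T]$ and in $(T,2T]$. Put
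\[
\xi_k:=\sum_{|\lambda/\mu|=k}c_{\lambda/\mu}\frac{\chi_\sigma(\mu)}{\chi_\sigma(\lambda)}.
\]
We have $[P_\kappa]F_{\sigma,u}=K_R(\kappa)\Prob(\sigma,u)$. Letting $p_k$ act on the factor $X_\sigma$ gives the first identity below. Letting $p_1$ act on the factor $e^{Tg_1}$ instead gives the second:
\begin{equation}\label{commute}
[P_\kappa](p_kF_{\sigma,u})=\E[\xi_k\mid\sigma,u]\cdot[P_\kappa]F_{\sigma,u},\qquad
\E[\xi_1\mid\sigma,u]=\frac{\varpi_1}{T}\,\E[u'\mid\sigma,u].
\end{equation}
Since the $g_r$ commute, the sizes of the $L$ strips are exchangeable. Hence
\begin{equation}\label{means}
\E\xi_1\le CN/L,\qquad\E|\lambda^l/\lambda^{l-1}|\le N/L\quad(1\le l\le L).
\end{equation}

\begin{lemma}\label{lem:block}
There are random variables $x_1,\ldots,x_R\in[0,C]$ and $\Err\in[0,CR]$ such that
\begin{enumerate}
\item $\xi_1=\sum x_i$, \ $|\xi_k-\sum x_i^k|\le C_k\Err$, \ and \ $\sum(x_i-w(2\sigma_i))^2\le C\Err$;
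\item $\E\Err\le CN/(dL)$;
\item $\Prob(\min\{u,u'\}<N/4)\le2e^{-N/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:block}]
(1) Lowering $a_i$ from $a$ to $a-1$ multiplies $\chi_\sigma$ by
\[
v_i(a):=\frac{2(a-\sigma_i)_+}{\max\{a,h\}}\in[0,2].
\]
This function of $a$ is $(2/h)$-Lipschitz. Write $v_i:=v_i(a_i)$. Call row $i$ of $\lambda$ {\it long} if $a_i>2h$, and let $B$ be the number of long rows. Call row $i$ {\it regular} if neither it nor row $i+1$ is long. At most $2B$ rows are irregular, and the length of a regular row differs from those of its neighbors by at least $d/2$. Put
\[
\Err:=\sum_i(v_i-w(2\sigma_i))^2+\frac1d\sum_iv_i+B.
\]

If $\lambda/\mu$ meets row $i$, then it contains the last box of this row, and $\chi_\sigma(\mu)\le2^{k-1}v_i\chi_\sigma(\lambda)$. By Lemma \ref{lem:local}(1) the absolute values of the corresponding terms of $\xi_k$ sum to $O_k(v_i)$. If row $i$ is regular, the terms that also meet another row have diameter at least $d/2$, so they contribute $O_k(v_i/d)$. By Lemma \ref{lem:local}(2) the remaining term is $v_i^k+O_k(v_i/d)$; for $d<2k$ this estimate is trivial. Thus
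\[
\xi_k=\sum_i v_i^k+O_k\Big(B+\frac1d\sum_iv_i\Big).
\]
Let $x_i$ be the term of $\xi_1$ that removes a box from row $i$, or $0$ if there is none. For regular rows $x_i\ge cv_i$ and $|x_i-v_i|\le Cv_i/d$. This proves (1), and also shows that $\sum v_i\le C(\xi_1+B)$.

\smallskip
(2) Given the history, $\E v_i=w(a_i)$. Both $|v_i-w(a_i)|$ and $|w(a_i)-w(2\sigma_i)|$ are at most $|a_i-2\sigma_i|/\max\{a_i,h\}$, and $\E(a_i-2\sigma_i)^2=a_i$. So $\E(v_i-w(2\sigma_i))^2\le4\E v_i/h$. Averaging over histories we get $\E\Err\le C(\E\xi_1/d+\E B)$. By \eqref{means} it remains to show that
\begin{equation}\label{pullback}
\E|\lambda^1/\lambda|\ge c\,h\,\E B .
\end{equation}

Forget $\sigma$ and condition on $\lambda^1$. The set $I:=\{i:\lambda^1_i>\Delta_i+2h\}$ contains all long rows of $\lambda$. The columns $j\in(\Delta_i+h,\Delta_i+2h]$, $i\in I$, are $h|I|$ distinct columns. Take one of them and let $(m,j)$ be its lowest box in $\lambda^1$. Then $m\ge i$, so $j-1\ge\max\{\Delta_m+h,\lambda^1_{m+1}\}$.

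Condition also on all rows of $\lambda$ other than row $m$. Then $\lambda_m$ ranges over the interval $[\max\{\Delta_m,\lambda^1_{m+1}\},\lambda^1_m]$ with probabilities proportional to $\chi(\lambda)2^{-\lambda_m}\phi_{\lambda^1/\lambda}$. The first factor is constant for $\lambda_m\ge j-1$. By \eqref{rows} the last one varies by at most a bounded factor. So the value $j-1$ has at least $c$ times the probability of all larger values together. Hence $(m,j)\in\lambda^1/\lambda$ with probability at least $c$, and \eqref{pullback} follows.

\smallskip
(3) Fill the first $\min\{a_i,h\}$ boxes of row $i$ of $\lambda/\Delta$ with a weakly increasing word in $1,\ldots,h$, and fill the rest of the row with $h+i$. The result is semistandard, since boxes of the first kind have no box of $\lambda/\Delta$ above them. As $\binom{h+a-1}{a}\ge h^a/a!$, there are at least $\chi(\lambda)$ such fillings.

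Let $\Delta\subset\mu\subset\kappa$ and $m=|\mu/\Delta|$. By the above and \eqref{bounded}, $[P_\mu](XH^L)$ is at most $C^m$ times the number of semistandard tableaux of shape $\mu/\Delta$ with entries at most $h+R+L\le3L$. Adding $j$ to the entries in column $j$ makes the rows strictly increasing too, with entries at most $5L$. Such fillings give disjoint unit cubes in the order polytope of $\mu/\Delta$ in $[0,5L]^m$. So there are at most $(5L)^m|\mathcal{ST}(\mu/\Delta)|/m!$ of them. Using \eqref{bounded} again, we can fix $C_0$ so that
\[
[P_\mu](XH^L)\le[P_\mu]\big(P_\Delta e^{Tg_1/10}\big).
\]
On the other hand $K_R(\kappa)\ge[P_\kappa](P_\Delta e^{2Tg_1})$. Therefore
\[
\E\,3^{-u}\le\Big(\frac{1/10+1/3+1}{2}\Big)^N=\Big(\frac{43}{60}\Big)^N,
\]
and the same holds for $u'$. Since $3^{1/4}\cdot43/60<e^{-1/20}$, Markov's inequality gives (3).
\end{proof}

The next lemma controls the passage of rows from one block to another. Note that $K_0(\emptyset)=1$.

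\begin{lemma}\label{lem:compare}
Let $\kappa$ be admissible and $1\le m\le R$.
\begin{enumerate}
\item $K_R(\kappa)\le C^{mL}K_{R-m}(\kappa_{m+1},\ldots,\kappa_R)$. In particular $K_R(\kappa)\le C^{RL}$.
\item If $\kappa_{R-m+1}=dm$, then $K_R(\kappa)\ge C^{-mL}K_{R-m}(\kappa_1-dm,\ldots,\kappa_{R-m}-dm)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Each row changes at most $2L$ times during a history. So the terms of \eqref{rows} that involve a given row sum to $O(L)$ over the whole history. If the factors $\phi$ are omitted, the histories of one row have total weight at most $(2L+1)e^h\cdot2^{2L}\cdot2^{3L}\cdot e^{2T}\le C^L$. Deleting the top $m$ rows now proves (1).

For (2), shift a history of the smaller partition to the right by $dm$ and append $m$ rows that have their final lengths from the start. This is a history of $\kappa$, because the appended rows have length at most $dm$. They contribute a factor of at least $1$ to $\chi$.
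\end{proof}

Neighboring blocks interact near their ends, and there we need the following estimate.

\begin{lemma}\label{lem:edge}
Let $\kappa$ be admissible, let $(i,j)\notin\Delta$ be a corner of $\kappa$, and let $\mu=\kappa\setminus(i,j)$, $b=\min\{i,j\}$. Then for every $\epsilon>0$
\[
K_R(\mu)\le C_\epsilon(1+N/L)^\epsilon e^{\epsilon b}K_R(\kappa).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Write $F=Xe^{(2T-\tau)g_1}H^Le^{\tau g_1}$, with a constant $\tau\in(0,1)$ to be chosen. Consider a random history of $\mu$ with the steps in this new order. For a box added in the last time interval, its {\it age} is the time remaining to the end. Let $\mathcal{N}$ be the set of boxes of $\mu/\Delta$ weakly north-west of $(i,j)$. It is an order ideal of $\mu/\Delta$ and occupies at most $b\le L$ consecutive rows. Let $Z(s)$ be the number of boxes of $\mathcal{N}$ of age at most $s$.

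We first note that moving one box $x$ to an earlier strip or time, when the result is again a history, changes the weight by a bounded factor. Indeed, by \eqref{b} and \eqref{pieri} this is true of the step that gains $x$ and of the step that loses it. In an intermediate step only the factors in the row of $x$ change. A box $x'$ added in such a step accounts for a factor $\exp O(\rho^{\operatorname{dist}(x,x')})$, and these exponents are summable over $x'$. Several boxes can be moved one after another, starting from the north-west.

\smallskip
\textbf{Step 1.} Put $V:=2+N/L$. By exchangeability, with probability at least $7/8$ the last $b$ strips contain at most $8bV$ boxes. Consider such a history with $Z(\tau)=m$. For each $l$, take the boxes in the $l$-th row of $\mathcal{N}$ that are added after strip number $L-b+l$, and move them to that strip. The result is a history, since $\mathcal{N}$ is an order ideal and the minimum of two semistandard fillings is semistandard.

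We first make the moves within the last $b$ strips. By \eqref{rows} they change the weight by a factor of at most $C^{b^2}$. The other $m$ moves change it by at most $C^m$. To recover the original history it suffices to know the $m$ ages, together with the number of boxes that each row of $\mathcal{N}$ had in each of the last $b$ strips and in the last interval. So these histories have probability at most $(CbV)^{b^2}(C\tau)^m$. Fix $\tau$ with $C\tau\le1/2$. Then there is an integer $p\geq 1$ with
\[
2^p\le Cb^2\log(bV),\qquad\Prob(Z(\tau)\ge2^p)\le1/4 .
\]

\smallskip
\textbf{Step 2.} Let $M$ be large and $Ms\le\tau$. Consider the event that $Z(s)\ge1$ and $Z(Ms)\le2Z(s)$. To the ages in $[0,Ms]$ of the boxes of $\mathcal{N}$ apply the increasing piecewise linear bijection of $[0,Ms]$ whose only break sends $s$ to $Ms/2$. This increases ages and defines an injective map on histories. On our event its Jacobian is at least $(M/4)^{Z(s)}$, and it multiplies the weight by at least $C^{-Z(s)}$. So the event has probability at most $C/M$.

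Put $s_l:=\tau M^{-l}$. If $Z(s_p)\ge1$ and $Z(s_0)<2^p$, then the event occurs for one of $s=s_1,\ldots,s_p$. Taking $M=Cp$ with $C$ large, we get $\Prob(Z(s_p)=0)\ge1/2$. When $Z(s_p)=0$, we may insert the box $(i,j)$ with any age below $s_p$, changing the weight by a bounded factor. Hence $K_R(\kappa)\ge cs_pK_R(\mu)$. It remains to note that $1/s_p\le e^{Cp^2}\le C_\epsilon V^\epsilon e^{\epsilon b}$.
\end{proof}

\section{Proof. Part II: Gluing the blocks}\label{sec:two}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large. All partitions $\nu,\mu$ in this section have size at most $n$. Rescale $\theta$ by $p_k\mapsto\varepsilon^kp_k$, so that $\theta(p_1)=\varepsilon$. The small constant $\varepsilon>0$ is chosen after Lemma \ref{lem:weights}.

\smallskip
\textbf{Cutting a partition.} Let $L_0:=\lceil\sqrt{32n}\rceil$. For each {\it level} $s\ge0$ with $2^sL_0\le2n$ put
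\[
L_s:=2^sL_0,\qquad d_s:=4^{s+1},\qquad y_s:=L_s/n\le2,\qquad f_s(i):=L_s-d_si.
\]
Then $8d_s/n\le y_s^2\le9d_s/n$. Let $r_s=r_s(\nu)$ be the largest $r\geq 0$ such that $\nu_i\ge f_s(i)$ for all $i\le r$. Beyond the last level put $r_s:=0$. We have $f_s(i)\ge L_s/2$ for $i\le4n/L_s$. Since $|\nu|\le n$, it follows that
\begin{equation}\label{cut}
r_s\le2n/L_s,\qquad L_s/2\le f_s(i)<L_s\ \text{ for }1\le i\le r_s+1,\qquad r_{s+1}\le r_s .
\end{equation}
In particular $r_0\le L_0/16$. Put $r'_s:=r_s(\nu')$, and call the collection of all $r_s,r'_s$ the {\it type} of $\nu$.

The {\it row block} of level $s$ consists of the boxes $(i,j)\in\nu$ with $r_{s+1}<i\le r_s$ and $j>f_s(r_s+1)$. It is a translate of a partition that is admissible for $d=d_s$, $L=L_s$, $R=r_s-r_{s+1}$. {\it Column blocks} are defined by transposition. The {\it bulk} consists of the boxes with $i>r_0$ and $j>r'_0$; we give it level $0$ and an empty staircase. The blocks and the bulk are the {\it pieces} $\nu^a$ of $\nu$. We write $L_a,d_a,y_a$ for the parameters of the level of piece $a$.

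A box of a piece outside its staircase is {\it free}. Let $N_a$ be the number of free boxes of a block $a$, and put
\[
U(\nu):=\sum_{\text{blocks }a}N_a/L_a\le1/y_0 .
\]
The following properties are immediate from \eqref{cut} and from $\nu_{r_s+1}<f_s(r_s+1)=f_s(r_s)-d_s$.
\begin{enumerate}
\item[(G1)] Different pieces share no row or column. A box of a piece has the same arm and leg in the piece as in $\nu$.
\item[(G2)] If $a$ is a row block or the bulk, then in each row above it the non-free boxes extend at least $d_a$ columns beyond it. The transposed statement also holds.
\item[(G3)] The partitions $\mu\subset\nu$ of the same type as $\nu$ are obtained by replacing each piece by an arbitrary subpartition that contains its staircase.
\end{enumerate}

\smallskip
\textbf{Weights.} For a row block let $K_a:=K_R(\nu^a)$. For a column block we use the series of section \ref{sec:one} with parameters $(t,q)$ and apply $\omega_{t,q}$. By \eqref{dual} the resulting coefficient is $K_a:=b_{\nu^a}K_R((\nu^a)';t,q)$. For the bulk let $K_a:=1$. Put $L(x):=L_a$ for a free box $x$ of piece $a$, and $L(x):=\max\{i,j,L_0\}$ for any other box $x=(i,j)$. In all cases $L(x)/\max\{i,j,L_0\}\in[1/2,2]$. Define
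\[
K(\nu):=\exp\Big(A\sum_sL_s(r_s+r'_s)\Big)\prod_{x\in\nu}\frac n{L(x)}\prod_aK_a ,
\]
where $A$ is a large constant. This weight does not depend on $\theta$. We will prove the next two lemmas later.

\begin{lemma}\label{lem:weights}
For a suitable $A$ the following hold.
\begin{enumerate}
\item If $|\nu/\mu|=1$ and the types of $\mu$ and $\nu$ differ, then $K(\mu)\le e^{-L_0}K(\nu)$.
\item $\sum_{\mu:\,|\nu/\mu|=1}K(\mu)\le CK(\nu)$.
\item $K(\nu)\theta(P_\nu)\le(C\varepsilon n/|\nu|)^{|\nu|}$ for $\nu\ne\emptyset$, with $C$ independent of $\varepsilon$.
\end{enumerate}
\end{lemma}

Fix $\varepsilon$ so that the bound in (3) is at most $8^{-|\nu|}$ for $|\nu|\ge n/2$. Then
\begin{equation}\label{tail}
\sum_{n/2\le|\nu|\le n}K(\nu)\theta(P_\nu)\le2^{1-n}.
\end{equation}
For $\mu\subset\nu$ of the same type put $\tilde c_{\nu/\mu}:=c_{\nu^a/\mu^a}$ if $\nu/\mu$ lies in a single piece $a$, and $\tilde c_{\nu/\mu}:=0$ otherwise.

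\begin{lemma}\label{lem:decouple}
Let $\mu\subset\nu$ run over the partitions of the same type as $\nu$. If $\nu/\mu$ is one box in piece $a$, then $|\log(c_{\nu/\mu}/\tilde c_{\nu/\mu})|\le C/d_a$. For $k\ge2$,
\[
\sum_{|\nu/\mu|=k}|c_{\nu/\mu}-\tilde c_{\nu/\mu}|\,K(\mu)\le C_ky_0^k\,(1+U(\nu))\,K(\nu).
\]
\end{lemma}

\textbf{Approximate eigenvectors.} Choose a random $\nu$ with $|\nu|\le3n/4$, with probability $K(\nu)\theta(P_\nu)/\mathcal{Z}$. The normalizing constant satisfies $\mathcal{Z}\ge K(\emptyset)=1$. Given $\nu$, sample the random objects of section \ref{sec:one} independently in all blocks. Let the {\it label} $\zeta$ consist of the type of $\nu$ and of the pairs $(\sigma^a,u_a)$ of all blocks. Put
\[
J:=\sum_au_a/L_a,\qquad J':=\sum_au'_a/L_a .
\]
Note that $J$ is a function of $\zeta$.

Let $\mathcal{B}$ be the event that $\min\{u_a,u'_a\}<N_a/4-n^{1/4}$ for some block $a$. By Lemma \ref{lem:block}(3), $\Prob(\mathcal{B}\mid\nu)\le n^{-3}$. Outside $\mathcal{B}$ we have
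\begin{equation}\label{UJ}
J\le U,\qquad J,J'\ge U/4-1,\qquad 1+U\le5(1+J).
\end{equation}
In particular
\begin{equation}\label{invJ}
\E[(1+J)^{-1}\mid\nu]\le C/(1+U(\nu)).
\end{equation}
Here the conditional law given $\nu$ is defined for every $\nu$, independently of $\theta$. Put
\[
K_\zeta(\nu):=K(\nu)\Prob(\zeta\mid\nu),\qquad F_\zeta:=\sum_{|\mu|\le3n/4}K_\zeta(\mu)P_\mu .
\]
Then $\theta(F_\zeta)=\mathcal{Z}\,\Prob(\zeta)$, and for $k\le n/4$
\begin{equation}\label{mult}
\theta(p_k)\,\mathcal{Z}\,\Prob(\zeta)=\theta(p_kF_\zeta)=\sum_\nu\theta(P_\nu)\sum_{|\nu/\mu|=k,\ |\mu|\le3n/4}c_{\nu/\mu}K_\zeta(\mu).
\end{equation}

Discard the terms in which $|\nu|>3n/4$ or the types of $\mu$ and $\nu$ differ. By \eqref{tail} and by iterating Lemma \ref{lem:weights}(1),(2), their absolute values, summed over all $\zeta$, are at most $C_k\mathcal{Z}/n$. In the other terms replace $c$ by $\tilde c$.

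For a fixed type, $K_\zeta(\mu)$ is a constant times a product over the pieces. Each free box of piece $a$ contributes $1/y_a$, and each block also contributes the coefficient of $P_{\mu^a}$ in $F_{\sigma^a,u_a}$ or in its image under $\omega_{t,q}$. By (G3), \eqref{commute} and \eqref{dual}, the right side of \eqref{mult} thus becomes $\mathcal{Z}\,\Prob(\zeta)\sum_a\E[\Xi^a_k\mid\zeta]$. Here $\Xi^a_k$ equals
\[
y_a^k\xi_k^a\ \text{ for a row block},\qquad \varpi_ky_a^k\xi^a_k\ \text{ for a column block},\qquad y_0^k\sum_{|\nu^a/\kappa|=k}c_{\nu^a/\kappa}\ \text{ for the bulk}.
\]
For $k\ge2$ and $\Prob(\zeta)>0$ define $E_k=E_k(\zeta)$ by
\[
\theta(p_k)=\sum_a\E[\Xi^a_k\mid\zeta]+E_k .
\]
For $k\ge3$, Lemma \ref{lem:decouple} and $U\le1/y_0$ give $\E|E_k|\le C_k/n$. For $k=2$ we apply \eqref{invJ} to $\mu$, for which $U(\mu)\ge U(\nu)-1/2$, and get $\E[|E_2|/(1+J)]\le C/n$. For $k=1$ all terms are non-negative, so the first part of Lemma \ref{lem:decouple} gives numbers $z_a=z_a(\zeta)>0$ with
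\[
\theta(p_1)=\sum_az_a\E[\Xi_1^a\mid\zeta]+E_1,\qquad|\log z_a|\le C/d_a,\qquad\E|E_1|\le C/n .
\]

\smallskip
\textbf{Choice of a label.} By Lemma \ref{lem:block}(2) we have $\E[y_a^2\Err_a\mid\nu]\le CN_a/(nL_a)$. Together with $\sum N_a\le n$, this gives $\E\sum_ay_a^3\Err_a\le C/n$. Using \eqref{UJ} outside $\mathcal{B}$ and $\sum_a\Err_a\le Cn$ on $\mathcal{B}$, we also get $\E[\sum_ay_a^2\Err_a/(1+J)]\le C/n$.

Add up all the quantities just estimated and the indicator of $\mathcal{B}$, giving $|E_k|$ the weight $2^{-k}/C_k$ for $k\ge3$. The sum has mean at most $C/n$. So there is a label $\zeta$ of positive probability, which we now fix, such that $\Prob(\mathcal{B}\mid\zeta)\le1/2$ and
\begin{equation}\label{chosen}
|E_k|\le\frac{C_k}n\ \ (k\ne2),\qquad\sum_ay_a^3\E[\Err_a\mid\zeta]\le\frac Cn,\qquad
|E_2|+\sum_ay_a^2\E[\Err_a\mid\zeta]\le\frac{C(1+J)}n .
\end{equation}

Define a Kerov specialization $\eta$ as follows. The numbers $z_ay_a\E[x^a_i\mid\zeta]\le Cy_a$ are its $\alpha$-parameters for row blocks $a$, and its $\beta$-parameters for column blocks. The bulk gives $\varpi_1\gamma:=z_a\E[\Xi^a_1\mid\zeta]$. Then $\eta(p_1)=\varepsilon-E_1$. Let $m_a$ be the sum of the parameters that come from piece $a$, and put $S:=\sum_am_a/y_a$. We have $\sum m_a\le C$ and $S\le C/y_0$. By \eqref{commute}, $S\ge c\,\E[J'\mid\zeta]$. Hence $1+J\le C(1+S)$ by \eqref{UJ}.

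Since $w(2\sigma_i^a)$ is determined by $\zeta$, Lemma \ref{lem:block}(1) gives $\sum_i\operatorname{Var}(x_i^a\mid\zeta)\le C\E[\Err_a\mid\zeta]$. By Taylor's formula it follows that
\[
\Big|\E[\xi^a_k\mid\zeta]-\sum_i\E[x_i^a\mid\zeta]^k\Big|\le C_k\E[\Err_a\mid\zeta].
\]
The factor $z_a$ changes the contribution of a block to $p_k$ by $O_k(y_a^{k-1}m_a/d_a)$. For the bulk, $\Xi^a_1/y_0$ is comparable to the number of its corners. So $|\Xi^a_k|\le C_ky_0^{k-1}\Xi^a_1$ by Lemma \ref{lem:local}(1), and the whole contribution of the bulk obeys the same bound $O_k(y_a^{k-1}m_a/d_a)$. As $y_a^2/d_a\le9/n$, for $k\ge2$ we obtain
\[
|\theta(p_k)-\eta(p_k)|\le|E_k|+C_k\sum_{\text{blocks}}y_a^k\E[\Err_a\mid\zeta]+\frac{C_k}n\sum_{\text{pieces}}y_a^{k-3}m_a .
\]
By \eqref{chosen} this is at most $C_k/n$ for $k\ge3$, and at most $C(1+S)/n$ for $k=2$.

\smallskip
\textbf{Correction of $p_2$.} Let $S_0$ be a large constant. If $S\le S_0$, no correction is needed. Otherwise consider the pieces with $y_a\le2\sum_{a'}m_{a'}/S$. They contribute at least $S/2$ to $S$, and their $\alpha$- and $\beta$-parameters are at most $Y:=S_0/S\le1$. Any single $\alpha$- or $\beta$-parameter contributes at most $C$ to $S$. So for the Kerov specialization formed by these pieces, the number $b$ of Lemma \ref{lem:adjust} is at least $y_0S/4$. Since $S_0<S\le C/y_0$,
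\[
\min\{b^2,Yb\}\ge cS_0\,y_0^2S\ge cS_0\,S/n .
\]
For $S_0$ large enough, Lemma \ref{lem:adjust} applies to these parameters with $E=\theta(p_2)-\eta(p_2)$. It removes the error in $p_2$, keeps $p_1$, and changes $p_k$, $k\ge3$, by at most $C_kY|E|\le C_k/n$.

Finally, divide all parameters by $\eta(p_1)=\varepsilon+O(1/n)$ and undo the rescaling of $\theta$. This proves Theorem \ref{thm:main}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:weights}]
(1) Adding a box to $\mu$ changes $r_s$ only if this box is $(i,f_s(i))$ with $i=r_s(\mu)+1$. By \eqref{cut} exactly one of the numbers $r_s,r'_s$ changes. Suppose that $r_s$ grows by $m\ge1$. The $m$ rows concerned have lengths in $[L_s/2,L_s)$. They pass from the top of the row block of level $s-1$ (or of the bulk, if $s=0$) to the bottom of the row block of level $s$. The first of them ends exactly on the new staircase.

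By the two parts of Lemma \ref{lem:compare}, $\prod_aK_a$ is multiplied by at least $C^{-mL_s}$. So is $\prod_xn/L(x)$, since $L(x)$ changes only in these $m$ rows, by bounded factors. Hence $K(\nu)\ge e^{AmL_s}C^{-mL_s}K(\mu)$, and we fix $A$ with $e^A\ge eC$. For columns the argument is the same, since the extra factors $b_{\nu^a}$ of the two blocks are between $C^{-L_s}$ and $C^{L_s}$ by \eqref{bounded}.

(2) Partitions $\mu$ of a different type contribute at most $ne^{-L_0}K(\nu)$. By \eqref{bounded}, \eqref{commute} and \eqref{means}, removals of a free box of block $a$ contribute at most $Cy_a(N_a/L_a)K(\nu)=C(N_a/n)K(\nu)$. The bulk has at most $\sqrt{2n}$ corners, and each contributes $y_0K(\nu)$.

(3) A row in a block of level $s$ has length at least $L_s/2$, so $\sum_sL_s(r_s+r'_s)\le8|\nu|$. With Lemma \ref{lem:compare}(1) this gives
\[
K(\nu)\le(Cn)^{|\nu|}\prod_{(i,j)\in\nu}\max\{i,j,L_0\}^{-1}.
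\]
Expanding $\theta(p_1^{|\nu|})$ and using \eqref{bounded}, we get $\theta(P_\nu)\le(C\varepsilon)^{|\nu|}/|\mathcal{ST}(\nu)|$.

Write $\bar m:=\max\{m,L_0\}$. The hook length of $(i,j)$ is at most $2\,\overline{\nu_i}\,\overline{\nu'_j}/L_0$. Also $\max\{i,j,L_0\}=\bar\imath\,\bar\jmath/L_0$, because $\min\{i,j\}\le\sqrt n$. Since $\bar m^{\,m}\le e^m\prod_{j\le m}\bar\jmath$, the product of the hook lengths is at most $(2e^2)^{|\nu|}\prod\max\{i,j,L_0\}$. The hook length formula now gives $K(\nu)\theta(P_\nu)\le(C\varepsilon n)^{|\nu|}/|\nu|!$, which proves (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
For a free box $x$ with coordinates $(i,j)$ inside its piece $a$, define its {\it depth} as $\delta(x):=\max\{d_a,\min\{i,j\}\}$. A free box of a row block has $j>d_a$, and a free box of a column block has $i>d_a$. Together with (G1) and (G2) this gives two facts.
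\begin{itemize}
\item Every free box of another piece is at distance at least $\delta(x)$ from $x$.
\item When $x$ is added, the boxes in its column that lie above its piece have arm plus leg at least $\delta(x)-1$.
\end{itemize}
By (G1), for a strip inside one piece the boxes in the second fact are the only source of difference between its coefficient $\psi'$ in the whole partition and in the piece. With \eqref{b}, this proves the statement for one box.

Let $k\ge2$, and let $D$ be the maximum of $\diam(\nu/\mu)$ and of the depths of the boxes of $\nu/\mu$. We claim that
\begin{equation}\label{discrepancy}
|c_{\nu/\mu}-\tilde c_{\nu/\mu}|\le C_k\rho^{D/(2k)} .
\end{equation}
If the diameter is at least $D/2$, then both terms obey this bound by Lemma \ref{lem:local}(1). Otherwise some box has depth $D$. By the first fact all boxes lie in its piece, and so all have depth at least $D/2$. The second fact then gives \eqref{discrepancy}.

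Remove the boxes of $\nu/\mu$ one at a time. Each lies in a piece with $d_a\le D$, so $y_a\le y_0\sqrt D$. A removal from the bulk multiplies $K$ by $y_0$. For blocks we use Lemma \ref{lem:edge}. This gives
\[
K(\mu)\le\big(C_\epsilon\, y_0\sqrt D\,(1+U(\nu))^\epsilon e^{\epsilon D}\big)^kK(\nu).
\]
The shape $\nu/\mu$ contains a corner of depth at most $D$. At most $CD$ pieces have $d_a\le D$, and each has at most $2D$ such corners. So at most $CD^2(2D+1)^{2k}$ partitions $\mu$ have a given value of $D$. Choose $\epsilon\le1/k$ with $e^{\epsilon k}\rho^{1/(2k)}<1$ and sum over $D$.
\end{proof}

\section{Sharpness of the rate}\label{sec:sharp}
In this section we prove Theorem \ref{thm:sharp}. Write $\vee$ and $\wedge$ for the union and the intersection of Young diagrams. We use the theorem of Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP}: for any skew shapes $\lambda/\mu$ and $\nu/\kappa$,
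\begin{equation}\label{lpp}
s_{(\lambda\vee\nu)/(\mu\vee\kappa)}\,s_{(\lambda\wedge\nu)/(\mu\wedge\kappa)}-s_{\lambda/\mu}\,s_{\nu/\kappa}
\end{equation}
is a non-negative combination of Schur functions.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\eta$ is a normalized Kerov specialization with $\eta(p_2)\ge0$, then $\eta(p_2)\le1$ and $\eta(p_2)^2\le(\sum\alpha_i^2)^2\le\sum\alpha_i^3\le\eta(p_3)$. So for a normalized $\theta$ with $0<\theta(p_2)\le1$ the maximum in the theorem is at least
\begin{equation}\label{violation}
\min\big\{\theta(p_2),\ \tfrac13\big(\theta(p_2)^2-\theta(p_3)\big)\big\}.
\end{equation}

For general $q,t$, evaluate at the two variables $e^{\pm\mathrm{i}\varphi}$ with $\varphi=\pi/(2n)$. All monomials of degree $n$ have non-negative real part. By the tableau formula \cite[VI.7]{Mac} the $P_\lambda$ have non-negative coefficients, so this specialization is $n$-positive. It has $p_2^2-p_1p_3=4\sin^2\varphi$. After normalization, \eqref{violation} is at least $c/n^2$.

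\smallskip
Now let $q=t$. The numbers $a_k:=\sin(k\pi/8)/(k\pi/8)$ satisfy $a_2^2-a_1a_3>0.04$. Put $A:=200$ and fix $\epsilon\in(0,1)$ so small that $a_k+\epsilon A^k$ satisfy the same inequality. Let $M$ be the least integer with $DM\ge n$, where $D:=\lfloor\epsilon M\rfloor$. Put $\varphi:=\pi/(8M)$ and $x_j:=e^{\mathrm{i}\varphi(2j-M-1)}$ for $1\le j\le M$. Let $\theta$ be the evaluation at $x_1,\ldots,x_M$ together with $D$ copies of $A$. It is real, and
\[
\theta(p_k)=\frac{\sin(kM\varphi)}{\sin(k\varphi)}+DA^k=M\big(a_k+\epsilon A^k+o(1)\big),\qquad k=1,2,3 .
\]
After normalization, \eqref{violation} is at least $c/M^2\ge c/n$. It remains to show that for $|\lambda|=n$
\[
\theta(s_\lambda)=\sum_\mu\Theta(\mu)\ge0,\qquad\text{where }\ \Theta(\mu):=A^{|\lambda/\mu|}s_{\lambda/\mu}(1^D)\,s_\mu(x)
\]
and $\mu\subset\lambda$ has at most $M$ rows. The Weyl formula gives
\begin{equation}\label{weyl}
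s_\mu(x)=\prod_{1\le i<j\le M}\frac{\sin\big(\varphi(\mu_i-\mu_j+j-i)\big)}{\sin\big(\varphi(j-i)\big)} .
\end{equation}
If $\mu_1\le3M$, then all angles lie in $(0,\pi/2)$, so $\Theta(\mu)\ge0$.

Suppose that $\mu$ has $r\ge1$ parts greater than $3M$. Let $\mu^\circ$ be obtained by replacing each of them by $M$ and reordering. Put $m_l:=\mu_l-M>2M$ for $l\le r$, and $m:=\sum m_l=|\mu/\mu^\circ|$. We compare $\Theta(\mu)$ with $\Theta(\mu^\circ)$.

For a pair of unchanged parts, the numerator in \eqref{weyl} is positive and does not decrease in passing from $\mu$ to $\mu^\circ$. The other numerators for $\mu$ have absolute value at most $1$. For $\mu^\circ$ their product is at least $\prod_{l=1}^M\sin(\varphi l)^{2r}\ge(4e)^{-2Mr}$. Hence $|s_\mu(x)|\le(4e)^ms_{\mu^\circ}(x)$.

Next take $W\ge\lambda_1$ and $\nu:=\lambda\vee(W^D)$. Let $\kappa$ be the union of $\mu^\circ$ and the first $M$ columns of $\nu$. Then $\lambda\wedge\nu=\lambda$, $\lambda\vee\nu=\nu$ and $\mu\wedge\kappa=\mu^\circ$. Since $|\lambda|\le DM$, we have $\lambda_{D+1}<M$, so the remaining columns of $\nu$ form a rectangle with $D$ rows. Let $\bar\mu$ and $\bar\mu^\circ$ be $\mu$ and $\mu^\circ$ without their first $M$ columns. The complement of a partition in a rectangle with $D$ rows gives the dual representation of $GL_D$, up to a power of the determinant. So $s_{\nu/\kappa}(1^D)=s_{\bar\mu^\circ}(1^D)$ and $s_{\nu/(\mu\vee\kappa)}(1^D)=s_{\bar\mu}(1^D)$. Moreover, $\bar\mu^\circ$ is $\bar\mu$ without its first rows $m_1,\ldots,m_r$. By \eqref{lpp} and the Pieri rule,
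\[
s_{\lambda/\mu}(1^D)\le s_{\lambda/\mu^\circ}(1^D)\frac{s_{\bar\mu}(1^D)}{s_{\bar\mu^\circ}(1^D)}\le s_{\lambda/\mu^\circ}(1^D)\prod_{l=1}^r\binom{m_l+D-1}{m_l}\le4^ms_{\lambda/\mu^\circ}(1^D).
\]

Therefore $|\Theta(\mu)|\le(16e/A)^m\Theta(\mu^\circ)$. The partition $\mu$ is determined by $\mu^\circ$ and by the partition $(m_1,\ldots,m_r)$ of $m$, for which there are at most $2^m$ choices. Since $\sum_{m\ge1}(32e/A)^m<1$, the terms with $\mu_1\le3M$ dominate all the others, and $\theta(s_\lambda)\ge0$.
\end{proof}

\end{document}
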